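# First passage percolation on the complete graph in strong disorder: scaling limits and the two transitions to the minimum spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of $K_n$ independent costs $E^{s_n}$, with $E$ standard exponential. We prove that when $s_n/n^{1/3}\to\beta\in(0,\infty]$, the shortest-path tree has a Gromov–Hausdorff–Prokhorov scaling limit $\mathscr T_\beta$. This new family of continuum random trees ends, at $\beta=\infty$, in the scaling limit of the minimum spanning tree (MST). This proves a conjecture of Eckhoff, Goodman, van der Hofstad and Nardi. We also answer their three questions on exact agreement with the MST. For one geodesic the threshold is $n^{1/3}$. For the shortest-path tree, and for the union of all geodesics, it is $n^{1/2}$, with explicit limiting probabilities. The results hold for a general class of cost distributions.

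## 1. Introduction

### The model

Give the edges of $K_n$ independent *weights* $X_e$, uniform on $(0,n)$, and *costs* $Y_e=f_n(X_e)$. Here $f_n:(0,n)\to(0,\infty)$ is strictly increasing and $C^1$. For a set of edges $P$, let $Y(P)$ be its total cost. We write:

- $\pi_{uv}$ for the *geodesic* (cheapest path) from $u$ to $v$, and $H_n=|\pi_{12}|$ for the hopcount;
- $T_n=\bigcup_v\pi_{1v}$ for the shortest-path tree, and $U_n=\bigcup_{u,v}\pi_{uv}$;
- $M_n$ for the MST, and $\mu_{uv}$ for its path from $u$ to $v$.

Each MST edge is the cheapest edge across some cut, so $M_n\subseteq U_n$.

The strength of the disorder is a sequence $s_n$ with $s_n/\log n\to\infty$. Put $\sigma_n(x)=xf_n'(x)/(s_nf_n(x))$. On $K_n$ we always assume:

**(H)** $\sigma_n\to\sigma$ locally uniformly on $(0,\infty)$, with $\sigma(1)=1$. For some $c,A>0$, we have $\sigma_n(x)\ge c(1+x)^{-A}$ on $(0,4\log n]$.

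The costs $E^{s_n}$ and $V^{s_n}$, with $V$ uniform on $(0,1)$, satisfy (H) with $\sigma\equiv1$. By Potter's bounds, so does any fixed law $F$ for which $u(\log F^{-1})'(u)$ is continuous and regularly varying at $0$ with index $-\alpha<0$; then $\sigma(x)=x^{-\alpha}$. For example, $Y=\exp(-3\beta V^{-1/3})$ has $s_n=\beta n^{1/3}$.

### Previous results

Bhamidi and van der Hofstad [7] analysed the costs $E^s$ for fixed $s$ and asked for the universality classes of the model. For $s_n\to\infty$, Eckhoff, Goodman, van der Hofstad and Nardi [10] proved local convergence to invasion percolation and found the limit law of the optimal cost. For $s_n\to\infty$ with $s_n=o(n^{1/3})$, they proved [11] that for the costs $E^{s_n}$,
$$\frac{H_n-s_n\log(n/s_n^3)}{s_n\sqrt{\log(n/s_n^3)}}\Rightarrow N(0,1).\tag{1.1}$$
Their general theorem, whose conditions follow from (H), gives the same conclusion with the centring multiplied by $1+o(1)$.

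We view a finite tree as a rooted measured metric space, with graph distance multiplied by $n^{-1/3}$ and the uniform probability measure. We use the rooted Gromov–Hausdorff–Prokhorov (GHP) metric, which is complete and separable [1]. Addario-Berry, Broutin and Reed [4] showed that $M_n$ has diameter of order $n^{1/3}$. Addario-Berry, Broutin, Goldschmidt and Miermont [3] showed that $M_n$ converges in law to a compact measured real tree $\mathscr M$. We root $\mathscr M$ at a point sampled from its measure.

The authors of [10] conjectured that the model is in the MST class when $s_n\gg n^{1/3}$, and proposed showing that $H_n/n^{1/3}$ has the same limit as the MST distance. They also asked how fast $s_n$ must grow for each of the events $\pi_{12}=\mu_{12}$, $T_n=M_n$ and $U_n=M_n$ to occur.

In physics, a crossover at $n^{1/3}$ with a universal scaling form was predicted for random networks in [9, 14, 16], and the event $U_n=M_n$ was studied by simulation in [18]. To my knowledge, no limit theorem for the hopcount or the global geometry of $T_n$ was known for $s_n$ of order $n^{1/3}$ or larger.

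### New results

**Theorem A (scaling limit).** There are random compact rooted measured real trees $\mathscr T_\beta$, $\beta\in(0,\infty]$, whose laws depend only on $\beta$, with the following properties.

1. If $s_n/n^{1/3}\to\beta$, then $T_n\Rightarrow\mathscr T_\beta$ in the GHP topology. In particular $H_n/n^{1/3}\Rightarrow\mathscr H_\beta$, the distance from the root of $\mathscr T_\beta$ to a random point.
2. $\mathscr T_\infty=\mathscr M$. Moreover, if $s_n/n^{1/3}\to\infty$, then $d_{\rm GHP}(T_n,M_n)\to0$ in probability.
3. The law of $\mathscr T_\beta$ is continuous in $\beta\in(0,\infty]$. As $\beta\downarrow0$,
$$\frac{\mathscr H_\beta-3\beta\log(1/\beta)}{\beta\sqrt{3\log(1/\beta)}}\Rightarrow N(0,1).$$

The tree $\mathscr T_\beta$ is constructed in Section 5, by first passage percolation with subordinator costs on the continuum critical random graph. Part 3 implies that the family contains uncountably many distinct laws. We do not prove that the laws are pairwise distinct.

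Let $\theta(x)$ be the survival probability of a Poisson$(x)$ branching process, and put
$$I=\int_1^\infty\Big(\frac{x\theta'(x)}{\sigma(x)}\Big)^2dx .$$
When $\sigma\equiv1$, the substitution $t=x\theta(x)$ gives $I=\int_0^\infty \frac{t^2e^{-t}}{e^t-1-t}\,dt\approx1.45$.

**Theorem B (exact agreement).**

1. $\mathbb P(\pi_{12}=\mu_{12})\to1$ if and only if $s_n/n^{1/3}\to\infty$. If $s_n=o(n^{1/3})$, this probability tends to $0$.
2. If $s_n/\sqrt n\to\gamma\in[0,\infty]$, then
$$\mathbb P(T_n=M_n)\to\exp\Big(-\frac{\pi^2I}{6\gamma^2}\Big),\qquad \mathbb P(U_n=M_n)\to\exp\Big(-\frac{\pi^2I}{4\gamma^2}\Big).$$
For $0<\gamma<\infty$, the number of edges of $U_n\setminus M_n$ converges in law to a Poisson variable with mean $\pi^2I/(4\gamma^2)$.

Our starting point holds on every graph. It makes rigorous one direction of the physical criterion [14, 16] that disorder is strong when it exceeds the length of the MST path.

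**Theorem C.** On any finite connected graph with independent costs $E^s$ or $V^s$, and with MST $M$,
$$\mathbb P(\pi_{uv}\ne\mu_{uv}\mid M)\le(|\mu_{uv}|/s)^2 .$$

**Conventions.** We usually drop the subscript $n$, and "whp" means with probability tending to $1$. By symmetry we may replace the vertices $1,2$ by independent uniform vertices $o,o'$. By (H), for each $R$ there is $c_R>0$ such that, for large $n$,
$$f(ux)\le u^{c_Rs}f(x)\qquad(0<u\le1,\ x\le R).\tag{1.2}$$

## 2. Stability of MST paths

Consider a finite connected graph with independent weights uniform on $(0,N)$. For $g\in M$, let $r(g)$ be the least weight of a non-tree edge joining the two components of $M-g$. Put $r(g)=N$ if there is no such edge.

A spanning tree is the MST exactly when each of its edges is lighter than its replacement weight, defined in this way (see [17]). Let $\mathcal F$ be generated by $M$ and the non-tree weights. It follows that **given $\mathcal F$, the weights $X_g$, $g\in M$, are independent and uniform on $(0,r(g))$.**

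For $a\ge1$, call an edge $g$ of a path $P\subseteq M$ *$a$-weak in $P$* if
$$f(r(g))\le a\sum_{g'\in P:\ X_{g'}\le X_g}Y_{g'} .$$
A weak edge remains weak when $P$ is extended.

**Lemma 1.** Suppose $f(ux)\le u^sf(x)$ for all $u\le 1$ and all $x$. If $P\subseteq M$ is an $\mathcal F$-measurable path with at most $\ell$ edges, then
$$\mathbb P(P\text{ has an $a$-weak edge}\mid\mathcal F)\le\frac\ell s\Big(\log a+\frac\ell s\Big).$$

*Proof.* Fix $g\in P$ and condition on $\mathcal F$ and $X_g$. The variables $Y_{g'}\mathbf 1\{X_{g'}\le X_g\}/Y_g$, $g'\ne g$, are independent, and each is stochastically at most $V^s$. So their sum is dominated by a variable $Z$, independent of $X_g$, with $\mathbb EZ\le\ell/s$.

Given $\mathcal F$, the variable $E=\log(r(g)/X_g)$ is standard exponential, and $f(r(g))/Y_g\ge e^{sE}$. Thus $g$ is weak with conditional probability at most
$$\mathbb P\big(sE\le\log a+\log(1+Z)\big)\le(\log a+\ell/s)/s .$$
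Sum over $g$. ∎

Let $\Gamma\supseteq M$ be a subgraph, and let $\pi$ be the cheapest path in $\Gamma$ from $u$ to $v$. Each edge of $\pi\setminus\mu_{uv}$ lies in a subpath $\pi'$ of $\pi$ that meets $\mu_{uv}$ exactly in its two ends. Let $\mu'$ be the tree path between those ends. We call $(\pi',\mu')$ a *detour*. The union $\pi'\cup\mu'$ is a cycle. For each $g\in\mu'$, the path $\pi'$ crosses the cut $M-g$ by a non-tree edge. Therefore
$$X_g<r(g)\le\max_{e\in\pi'}X_e\quad\text{and}\quad f(r(g))\le Y(\pi')\le Y(\mu')\qquad(g\in\mu').\tag{2.1}$$

*Proof of Theorem C.* If $\pi_{uv}\ne\mu_{uv}$, there is a detour. By (2.1), the heaviest edge of $\mu'$ is $1$-weak in $\mu_{uv}$. Apply Lemma 1 with $a=N=1$. Its hypothesis holds for $f(x)=x^s$ and, by convexity, for $f(x)=(-\log(1-x))^s$. ∎

We now return to $K_n$.

**Corollary 2.** For each $\delta>0$ there is $\delta'>0$ such that the following holds for large $n$. The path formed by the first $\lfloor\delta's\rfloor$ edges of $\mu_{oo'}$ (all of them, if there are fewer) has a $4$-weak edge with probability at most $\delta$.

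*Proof.* Choose $R$ with $\theta(R)^2>1-\delta/2$. With probability tending to $\theta(R)^2$, all weights on $\mu_{oo'}$ are at most $R$. Since $f(R+1)>4nf(R)$, a $4$-weak edge then has $r(g)\le R+1$. It is therefore also $4$-weak for the continuous function that equals $f$ up to $R+1$ and is proportional to $x^{c_{R+1}s}$ afterwards. Apply Lemma 1 to that function, using (1.2). ∎

## 3. Random graph estimates

Let $G(x)$ be the graph of edges of weight at most $x$. It has law $G(n,x/n)$. Let $\mathcal C(x)$ be its largest component, with ties broken by least label, and let $|\mathcal C(x)|$ be its number of vertices. Let $\tau(x)$ be the probability that two given vertices are connected in $G(x)$. For $x>1$ put $w=w(x)=\min(x-1,1)$.

**Lemma 3.** (a) Let $\nu=-m\log(1-p)$. The probability that $G(m,p)$ contains a simple path with $3\ell$ edges is at most $4m\ell^{-3}\nu^{\ell-1}$.

(b) $\tau(1+\varepsilon)\le C\varepsilon^2$ for $\varepsilon\ge n^{-1/3}$.

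*Proof.* Let $a_\ell$ be the probability that a given vertex starts a simple path with $\ell$ edges. Expose the graph without that vertex and apply Jensen's inequality. This gives $a_\ell\le1-e^{-\nu a_{\ell-1}}$. Since $1-e^{-y}\le y/(1+y/2)$, we get $1/a_\ell\ge1/(\nu a_{\ell-1})+1/2$. Hence
$$a_\ell\le2\Big/\sum_{i=0}^{\ell-1}\nu^{-i}\le2\ell^{-1}\nu^{(\ell-1)/2}.$$
A path with $3\ell$ edges contains at least $\ell$ vertices that start two edge-disjoint paths of length $\ell$. The van den Berg–Kesten (BK) and Markov inequalities give (a).

For (b), we may assume $\varepsilon\le1$. Take $\ell=\lceil1/\varepsilon\rceil$. A connecting path either has fewer than $2\ell$ edges or contains disjoint paths of length $\ell$ from its two ends. So
$$\tau(1+\varepsilon)\le n^{-1}\sum_{j<2\ell}(1+\varepsilon)^j+a_\ell^2\le C\varepsilon^2.\qquad∎$$

**Lemma 4.** For all $\eta,K>0$ there is $\lambda_0$ such that the following holds for large $n$ and $1+\lambda_0n^{-1/3}\le x\le4\log n$. With probability at least $1-(w^3n)^{-K}$,
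$$\big||\mathcal C(x)|-\theta(x)n\big|\le\eta we^{-x/8}n,\tag{3.1}$$
and every other component has at most $\eta wn$ vertices.

*Proof.* Bollobás and Riordan [8, Theorem 4] show the following for $x=1+\varepsilon$, with $\varepsilon=O(1)$ and $\varepsilon^3n\to\infty$. A deviation of order $\varepsilon n$ in the size of the largest component, or a second component of order $\varepsilon n$, has probability $e^{-\Omega(\varepsilon^3n)}$. This covers $x\le R$ for any fixed $R$.

Now take $R$ large and $x\ge R$. Then $1-\theta(x)\le\eta e^{-x/8}$, and we may assume $|\mathcal C(x)|\ge|\mathcal C(R)|\ge n/2$. The probability that some set of size $m\in[\eta e^{-x/8}n,n/2]$ has no edge to its complement is at most
$$\sum_m\big((en/m)e^{-x/2}\big)^m\le2^{1-\eta\sqrt n}.\qquad∎$$

**Lemma 5.** There are $q\in(1,5/4]$ and $c_0,\eta>0$ with the following property. Let $x$ be as in Lemma 4, and let $x\le y\le1+q^2(x-1)$. Given the vertex set of $\mathcal C(x)$, the edges of $G(y)$ not inside that set are stochastically dominated by independent edges of probability $y/n$. If (3.1) holds and $m=n-|\mathcal C(x)|$, then for large $n$,
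$$|\mathcal C(x)|\ge c_0wn,\qquad my/n\le-m\log(1-y/n)\le1-c_0w .$$

*Proof.* On the edges not inside the set, the conditioning says that no edge of $G(x)$ leaves the set and that no outside component beats it. This event is increasing in the weights, so Harris' inequality gives the domination.

For small $c_0$, we have $\theta(x)\ge2c_0w$ and $x(1-\theta(x))\le1-3c_0w$ for all $x>1$. Also $(x-1)(1-\theta(x))\le w$. So (3.1) gives
$$my/n\le1-3c_0w+(q^2-1)w+C\eta w .$$
Take $q-1$ and $\eta$ small. ∎

The tree $M$ restricts to a spanning tree of each component of $G(x)$. Let $\rho_x(v)$ be the vertex at which the tree path from $v$ first meets $\mathcal C(x)$. The next observation is used in [3].

**Lemma 6.** Given $G(x)$ and its weights, the vector $p_a=|\rho_x^{-1}(a)|/n$, $a\in\mathcal C(x)$, is exchangeable, and its law does not depend on the weights inside $\mathcal C(x)$. In particular, $\rho_x(o)$ is uniform on $\mathcal C(x)$, and all ordered pairs of distinct vertices are equally likely values of $(\rho_x(o),\rho_x(o'))$.

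*Proof.* Take the edges joining $\mathcal C(x)$ to its complement, and apply a permutation of $\mathcal C(x)$ to their inner ends. This preserves the conditional law. It also preserves the weighted multigraph obtained by contracting $\mathcal C(x)$, whose MST is $M\setminus\mathcal C(x)$. ∎

## 4. Reduction to the critical window

In this section, $\liminf s_n/n^{1/3}>0$. We use a parameter $\lambda$, which tends to infinity after $n$. An event is *likely* if its probability tends to $1$ in this double limit. A quantity is *negligible* if it tends to $0$ in probability in this double limit.

We use a geometric sequence of levels, as in [4]. Put
$$x_k=1+q^{k-1}\lambda n^{-1/3}\qquad(0\le k\le k_*+1),$$
where $k_*$ is the first index with $x_k\ge2\log n$, and put $x_{k_*+2}=n$. Write $\mathcal C_k,\rho_k,w_k$ for $\mathcal C(x_k),\rho_{x_k},w(x_k)$. Let
$$\Lambda_k=w_kn^{1/3},\qquad \ell_k=\lceil n^{1/3}\Lambda_k^{-1/2}\rceil,\qquad L=6\sum_{k<k_*}\ell_k .$$
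The $\Lambda_k$ grow geometrically until they reach $n^{1/3}$, and only $O(\log\log n)$ indices remain after that. So $\sum_k\Lambda_k^{-a}$ is negligible for each $a>0$, and so is $Ln^{-1/3}$.

Let $D_j$ be the total cost of the edges that have weight at most $x_{j-1}$ and lie on a cycle of $G(x_{j+1})$.

**Lemma 7.** It is likely that all of the following hold.

- **(E1)** $\mathcal C_0\subseteq\dots\subseteq\mathcal C_{k_*}$, each satisfies (3.1), and $\mathcal C_{k_*}$ contains every vertex.
- **(E2)** For $k<k_*$, every simple path in $G(x_{k+2})$ avoiding $\mathcal C_k$ has at most $3\ell_k$ vertices.
- **(E3)** $D_j\le f(x_j)/2$ for $1\le j\le k_*+1$.

*Proof.* (E1) follows from Lemma 4 with small $\eta$, because $\mathcal C_k$ is then too large to lie in any component of $G(x_{k+1})$ but the largest. Also, $G(2\log n)$ is connected whp.

By Lemmas 3(a) and 5, the probability that (3.1) holds at level $k$ and (E2) fails there is at most $C\Lambda_k^{3/2}e^{-c_0\sqrt{\Lambda_k}}$. The sum over $k$ is negligible.

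For (E3), suppose first that $x_j>2$. Then (H) gives $f(x_j)\ge n^3f(x_{j-1})$, which suffices. Now suppose $x_j\le2$. Whether the ends of an edge are joined by other edges is independent of that edge's weight. By Lemma 3(b) and (1.2),
$$\frac{\mathbb ED_j}{f(x_j)}\le\frac{n\,\tau(x_{j+1})}{f(x_j)}\int_0^{x_{j-1}}f\le\frac{Cnw_j^2}{s}e^{-csw_j}\le C\Lambda_j^2e^{-c\Lambda_j}.$$
Apply Markov's inequality and sum over $j$. ∎

Suppose the heaviest weight of a detour lies in $(x_j,x_{j+1}]$ with $j\ge1$. By (2.1), this weight occurs on $\pi'$. The whole cycle lies in $G(x_{j+1})$, so (E3) gives
$$Y\big(\mu'\cap G(x_{j-1})\big)<Y(\pi')/2.\tag{4.1}$$

**Lemma 8.** Assume (E1)–(E3). For every graph $\Gamma$ with $M\subseteq\Gamma\subseteq K_n$, every $\Gamma$-geodesic avoiding $\mathcal C_0$ has at most $L$ vertices.

*Proof.* A $\Gamma$-geodesic between two vertices of $\mathcal C_k$ lies in $G(x_{k+1})$. Indeed, the tree path lies in $G(x_k)$, so a detour with $j\ge k+1$ would have $Y(\mu')<Y(\pi')$ by (4.1).

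Let $\pi$ be a $\Gamma$-geodesic avoiding $\mathcal C_0$. Let $\pi^k$ be its part between the first and last visits to $\mathcal C_k$. Then $\pi^0$ is empty, $\pi^{k_*}=\pi$, and $\pi^{k+1}\subseteq G(x_{k+2})$. Deleting the vertices of $\pi^k$ from $\pi^{k+1}$ leaves at most two paths, both avoiding $\mathcal C_k$. By (E2), they have at most $6\ell_k$ vertices in total. Sum over $k$. ∎

**Lemma 9.** It is likely that $\rho_0(o)\ne\rho_0(o')$, and hence that $\rho_1(o)\ne\rho_1(o')$.

*Proof.* Suppose (E1) holds and $\rho_0(o)=\rho_0(o')$. Take the largest $k$ with $\rho_k(o)=\rho_k(o')$. Unless $o=o'$, we have $k<k_*$. Then $\rho_{k+1}(o)$ and $\rho_{k+1}(o')$ are distinct, and they are joined in $G(x_{k+1})$ by a path with at most one vertex in $\mathcal C_k$.

Condition on the vertex set of $\mathcal C_k$, satisfying (3.1). By Lemma 5 and path counting, the expected number of ordered pairs joined by such a path is at most
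$$\frac{n}{c_0w_k}+\frac{|\mathcal C_k|}{(c_0w_k)^2}\le \frac{Cn}{w_k}.$$
Given $G(x_{k+1})$ and its weights, Lemma 6 shows that each pair is selected with probability at most $C/(w_kn)^2$. So level $k$ contributes at most $C\Lambda_k^{-3}$. ∎

Let $P_v$ be the tree path from $v$ to $\rho_0(v)$. Call $v$ *good* if $P_v$ has no $4$-weak edge. All vertices of $\mathcal C_0$ are good.

By Lemma 8 with $\Gamma=M$, and Lemma 9, it is likely that $P_o$ is an initial segment of $\mu_{oo'}$ with at most $L$ edges. Since $L/s$ is negligible, Corollary 2 shows that $o$ is likely to be good. Hence the proportion of vertices that are not good is negligible.

**Lemma 10.** Assume (E1)–(E3). If $u$ and $v$ are good, then $\pi_{uv}\subseteq M\cup\mathcal C_1$.

*Proof.* Let $(\pi',\mu')$ be a detour, so that $\mu'\subseteq P_u\cup\mathcal C_0\cup P_v$. If $\mu'\cap P_u$ has an edge, let $g$ be the heaviest one. Goodness and (2.1) give
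$$4Y(\mu'\cap P_u)<f(r(g))\le Y(\pi').$$
The same holds for $v$. Since $Y(\mu')\ge Y(\pi')$, it follows that $Y(\mu'\cap\mathcal C_0)\ge Y(\pi')/2$. By (4.1), the cycle $\pi'\cup\mu'$ lies in $G(x_1)$. It meets $\mathcal C_0$, so it lies in $\mathcal C_1$. ∎

Let $\widetilde T$ be the shortest-path tree of $M\cup\mathcal C_1$ from $o$.

**Proposition 11.** $d_{\rm GHP}(T,\widetilde T)$ is negligible.

*Proof.* Suppose (E1)–(E3) hold and $o$ is good. By Lemma 10, the union of the paths $\pi_{ov}$ over good $v$ is a common subtree of $T$ and $\widetilde T$. It contains the root, all vertices of $\mathcal C_0$, and all but a negligible part of the mass. In either tree, paths to the root are geodesics. So by Lemma 8, every vertex is within $L$ steps of the common subtree. ∎

## 5. The scaling limit

Write $\mathcal C=\mathcal C_1=\mathcal C(1+\lambda n^{-1/3})$ and $\rho=\rho_1$.

### 5.1 The critical component

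We recall the standard structure of $\mathcal C$ for fixed $\lambda$. Its size divided by $n^{2/3}$ and its surplus (number of independent cycles) converge jointly in law [6]. It is likely that the surplus is at least $2$. In that case its *kernel*, the 2-core with vertices of degree two suppressed, is whp cubic and has a limiting law [13, Chapter 5; 15].

Given its size and surplus, $\mathcal C$ is a uniform connected graph. It consists of a rooted tree at each kernel vertex and a doubly rooted tree along each kernel edge. We call the path between the two roots the *spine*.

By Cayley's formula, a tree with $j$ vertices has enumerative weight $j^{j-1}/j!\asymp e^jj^{-3/2}$ at a kernel vertex, and $j^j/j!\sim e^j(2\pi j)^{-1/2}$ along a kernel edge. So the vertex trees have tight sizes, and the proportions of vertices in the edge trees converge to a Dirichlet$(\frac12,\dots,\frac12)$ vector. Given their sizes, the edge trees are independent and uniform, subject to a simplicity constraint that holds whp.

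By [5], the rescaled edge trees therefore converge jointly, as doubly pointed measured spaces, to rescaled Brownian trees. Gluing these along the kernel gives the continuum component $\mathscr G_\lambda$; this is Procedure 1 of [2]. We normalise its mass to $1$.

### 5.2 Continuum first passage percolation

Fix $\beta<\infty$. We define a tree $\mathscr T_{\beta,\lambda}$, taken to be a single point if the surplus is less than $2$.

1. Sample a root from the mass measure of $\mathscr G_\lambda$. Subdivide the kernel at the projection of the root onto its spine. The spines now form finitely many *segments*.
2. Along each segment $e$, of length $l_e$, run an independent driftless subordinator $S_e$ with the Dickman-type Lévy measure
$$\frac{dy}{\beta y}\,\mathbf 1\{0<y<e^{\beta\lambda}\}.$$
3. Give $e$ the cost $S_e(l_e)$. Take the shortest-path tree of the subdivided kernel from the projection of the root, and let $d(\cdot)$ be the cost distance from that point.
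4. Cut each segment $e$ outside this tree, running from $a$ to $b$, at the position
$$t_e=\inf\{t:\ 2S_e(t)>S_e(l_e)+d(b)-d(a)\}.\tag{5.1}$$

Complete the two ends at each cut. The resulting real tree, with its length metric, root and mass measure, is $\mathscr T_{\beta,\lambda}$.

The Lévy measure is infinite. So each $S_e$ is strictly increasing, and its increments have no atoms. Distinct simple paths thus a.s. have distinct costs, and $0<t_e<l_e$.

Let $T^\lambda_n$ be the shortest-path tree of $\mathcal C$ from $\rho(o)$, with the uniform probability measure. It too is taken to be a point if the surplus is less than $2$.

**Proposition 12.** If $s_n/n^{1/3}\to\beta\in(0,\infty)$, then $T_n^\lambda\Rightarrow\mathscr T_{\beta,\lambda}$ for each fixed $\lambda$.

*Proof.* Given $\mathcal C$, its weights are independent and uniform on $(0,x_1)$. By Lemma 6, the root is uniform and independent of them.

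By (H), $f(1+tn^{-1/3})/f(1)\to e^{\beta t}$ locally uniformly in $t$. Along a segment, the pairs (rescaled position of $g$, $n^{1/3}(X_g-1)$) converge to a Poisson process of unit intensity on $[0,l_e]\times(-\infty,\lambda]$. By (1.2), edges of weight below $1-Kn^{-1/3}$ contribute expected cost at most $Ce^{-cK}f(1)$ per unit length. Hence the partial sums of $Y_g/f(1)$ along the segments converge jointly to the $S_e$, in the Skorokhod topology.

The limit has no ties, so the shortest-path tree of the subdivided kernel converges. On each remaining segment, $T_n^\lambda$ omits exactly one edge, namely the edge at which the partial sum crosses the level in (5.1). Its position converges to $t_e$, because $S_e$ is strictly increasing.

Given $\mathscr G_\lambda$ and the root, the law of $t_e$ has no atoms. Indeed, $S_e$ is a.s. continuous at any fixed $t$, so $t_e=t$ would give a tie between two distinct paths to that point. Only countably many spine points carry a nontrivial subtree or an atom of mass, so a.s. $t_e$ is not one of them.

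By compactness, the set of points projecting within $\delta$ of $t_e$ therefore has diameter and mass tending to $0$ with $\delta$. So the pieces on either side of the discrete cuts converge, as pointed measured spaces, to the continuum pieces. Gluing finitely many pieces at marked points preserves GHP convergence. ∎

**Proposition 13.** Under the same assumption, $d_{\rm GHP}(T_n,T_n^\lambda)$ is negligible.

*Proof.* On a likely event, $\widetilde T$ is $T_n^\lambda$ with pendant trees of height at most $L$ attached. By Proposition 11, $T_n$ is therefore at negligible distance from $T_n^\lambda$ equipped with the measure $p$ of Lemma 6. It remains to compare $p$ with the uniform measure, for which we follow [3].

Fix $\delta>0$. There is $\lambda_1$ such that, for every $\lambda\ge\lambda_1$ and all large $n$, the Gromov–Hausdorff distance between $T_n$ and $T_n^\lambda$ is at most $\delta$ with probability at least $1-\delta$. The sequence $T_n^{\lambda_1}$ is tight. So there is $N$, *independent of $\lambda\ge\lambda_1$*, such that with probability at least $1-4\delta$ the tree $T_n^\lambda$ has a partition into sets $B_1,\dots,B_N$ of diameter at most $10\delta$.

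Choose this partition as a function of $T_n^\lambda$. Given the weighted graph $G(x_1)$ and $\rho(o)$, the masses $p_a$ with $a\ne\rho(o)$ are exchangeable. Also $p_{\rho(o)}\le\|p\|_2$ and $1/|\mathcal C|\le\|p\|_2^2$. The variance bound for sampling without replacement gives
$$\mathbb E\sum_{i\le N}\Big|p(B_i)-\frac{|B_i|}{|\mathcal C|}\Big|\le CN\big(\mathbb E\|p\|_2^2\big)^{1/2}=CN\,\mathbb P\big(\rho(o)=\rho(o')\big)^{1/2}.$$
The right side is negligible by Lemma 9. The Prokhorov distance between the two measures is at most $10\delta$ plus the sum on the left. ∎

### 5.3 Proof of Theorem A

*Finite $\beta$.* By Propositions 12 and 13, the laws of $\mathscr T_{\beta,\lambda}$ are Cauchy in the Prokhorov metric as $\lambda\to\infty$. Define $\mathscr T_\beta$ to be their limit in law. The same propositions give $T_n\Rightarrow\mathscr T_\beta$. A Gromov–Hausdorff limit of compact real trees is a real tree. The hopcount converges because it is the distance in $T_n$ from the root to a uniform vertex.

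*The case $\beta=\infty$.* For fixed $\lambda$ and surplus at least $2$, the graph $\mathcal C$ has $O_{\mathbb P}(1)$ cycles, each of length $O_{\mathbb P}(n^{1/3})$. Take a cycle of length $\ell$ and condition on its heaviest edge $e$ and on $X_e$. By (1.2), the other edges have expected total cost at most $C\ell Y_e/s$. So whp every non-tree edge of $\mathcal C$ costs more than the tree path between its ends, and then $\widetilde T=M$. Proposition 11 and [3] give part 2.

*Part 3.* Let $\beta_k\to\beta\in[0,\infty]$ with $\beta_k\in(0,\infty)$. Use the costs $E^{s_n}$, with $s_n=\beta_kn^{1/3}$ for $n_k\le n<n_{k+1}$. Let $n_k$ grow so fast that $s_n/\log n\to\infty$ and the law of $T_{n_k}$ is within $1/k$ of that of $\mathscr T_{\beta_k}$. If $\beta>0$, part 1 gives $\mathscr T_{\beta_k}\Rightarrow\mathscr T_\beta$. If $\beta=0$, also require the law of $H_{n_k}/s_{n_k}$ to be within $1/k$ of that of $\mathscr H_{\beta_k}/\beta_k$, and apply (1.1). ∎

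### 5.4 Proof of Theorem B(1)

By passing to subsequences, assume $s/n^{1/3}\to\beta\in[0,\infty]$.

If $\beta=\infty$, then $|\mu_{oo'}|/s\to0$ in probability by [4]. Corollary 2 and (2.1) give $\pi_{oo'}=\mu_{oo'}$ whp.

If $\beta=0$, then [11] gives $H_n/n^{1/3}\to0$ in probability. On the other hand, $|\mu_{oo'}|$ is at least the distance in $\mathcal C$ between $\rho(o)$ and $\rho(o')$. Lemmas 6 and 9 do not involve $f$. Together with Section 5.1, they show that $|\mu_{oo'}|/n^{1/3}$ is bounded away from $0$ in probability. So the two paths differ whp.

If $0<\beta<\infty$, fix $\lambda$ so large that, with probability at least $1/2$, the surplus is at least $2$ and $\rho(o)\ne\rho(o')$. Condition on this event and on the unweighted graph $\mathcal C$. The two vertices are then a uniform distinct pair, and the weights in $\mathcal C$ are still independent and uniform.

Choose a spine that lies on a cycle. In the limit, both vertices project onto it with positive probability. Let $P$ be the part of the spine between the two projections, and let $P'$ be the rest of the cycle. Let $P''\subseteq P'$ be one of the two remaining parts of the spine. Every route between the projections other than $P$ uses $P''$.

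With positive probability, the largest subordinator jump on $P''$ exceeds every jump on $P$, while the total cost of $P$ exceeds that of $P'$. For this, it suffices that $P$ has many jumps of moderate size. The tree path minimises the largest weight, so it then contains $P$, which is not a geodesic. Hence $\liminf\mathbb P(\pi_{oo'}\ne\mu_{oo'})>0$. ∎

## 6. The second threshold: proof of Theorem B(2)

Until Section 6.5, assume $\gamma\in(0,\infty]$. Put
$$h=n^{-0.49},\qquad h'=n^{-0.495},\qquad w_*=n^{-0.32},$$
and let $x$ range over the grid $h\mathbb Z\cap[0,3\log n]$. Let $\mathcal F_x$ be generated by $G(x)$ and its weights.

Let $Q_x$ be the multigraph whose vertices are the components of $G(x)$ and whose edges are those of weight in $(x,x+2h]$. Given $\mathcal F_x$, its possible edges are present independently, each with probability at most $3h/n$. We will show that the edges of $U\setminus M$ correspond to certain triangles in these multigraphs.

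### 6.1 Component moments

Define events $\mathcal G_x\in\mathcal F_x$ as follows.

- For $x\le1+w_*$, require $|\mathcal C(x)|\le3w_*n$.
- For $x>1+w_*$, require (3.1) with $\eta=\eta_n$, and require every other component to have at most $w^{-2}\log^2n$ vertices.

If $\eta_n\to0$ slowly enough, all these events hold together whp. This follows from Lemmas 4 and 5, and from the Chernoff bound $e^{-cw^2k}$ for the component of a given vertex to exceed size $k$ in $G(m,p)$ when $mp\le1-c_0w$. On $\mathcal G_x$, any two distinct components satisfy
$$|B||B'|\le Cn^{1.36}.\tag{6.1}$$

Let
$$\Phi_k(x)=\sum_{B_1,\dots,B_k}\ \prod_{i=1}^k\frac{|B_i|^2}{n},$$
where the sum is over ordered tuples of distinct components. Let $\Phi_3^\circ$ be the part of $\Phi_3$ in which one of the components is $\mathcal C(x)$. Connections in distinct components occur disjointly, so we can bound these sums by the BK inequality.

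For $x\le1+w_*$, this gives $\mathbb E\Phi_k\le\chi^k$, where $\chi$ is the expected size of the component of a vertex. By path counting and Lemma 3(b), $\chi\le\min\{1/(1-x)_+,\,Cn^{0.36}\}$. Hence
$$h\sum_{x\le1+w_*}\chi^3\le C(w_*^{-2}+w_*n^{1.08})=o(n).\tag{6.2}$$

For $x>1+w_*$, condition on the vertex set of $\mathcal C(x)$, assume (3.1), and put $m=n-|\mathcal C(x)|$. By Lemma 5, the conditional mean of $\Phi_k$ is at most
$$k\frac{|\mathcal C(x)|^2}{n}\bar\chi^{\,k-1}+\bar\chi^{\,k},\qquad\text{where}\quad\bar\chi=\frac{m/n}{1-xm/n}\le\frac{Ce^{-x/8}}{w}.\tag{6.3}$$
For $k=3$ this is at most $Cne^{-x/4}$. Combining the two ranges, for all $k\ge3$,
$$h\sum_x\mathbb E[\Phi_k(x);\mathcal G_x]\le Ckn\,(Cn^{0.36})^{k-3}.\tag{6.4}$$

**Lemma 14.** Extend $n^{-1}\Phi_3(x)\mathbf 1_{\mathcal G_x}$ and $n^{-1}\Phi_3^\circ(x)\mathbf 1_{\mathcal G_x}$ to step functions of $t\in[x,x+h)$, equal to $0$ beyond the grid. Both converge in $L^1(\mathbb P\otimes dt)$ to $3\theta'(t)^2\mathbf 1_{t>1}$.

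*Proof.* Fix $t>1$ and put $\chi_*=(1-\theta)/(1-t(1-\theta))$. Differentiating $1-\theta=e^{-t\theta}$ gives $\theta'=\theta\chi_*$. By (6.3), the upper limit of either expectation at $t$ is at most $3\theta^2\chi_*^2$.

The proportion of vertices in components of size $j$ converges in probability to $b_j$, the probability that a Poisson$(t)$ branching process has total size $j$. Also $\sum_jjb_j=\chi_*$. Restrict the two smaller components to bounded size, and then let the bound grow. This shows that both variables are at least $3\theta^2\chi_*^2-o_{\mathbb P}(1)$.

The two bounds give convergence in $L^1(\mathbb P)$ at $t$. Now use (6.2), and dominated convergence with the bound $Ce^{-t/4}$. ∎

### 6.2 Extra edges come from triangles

Given $\mathcal F_x$, the expected number of $k$-cycles in $Q_x$ is at most $(3h)^k\Phi_k/(2k)$, for $k\ge3$. By (6.4), their expected total over all $x$, on the events $\mathcal G_x$, is at most
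$$Cn^{0.02}(Cn^{-0.13})^{k-3}.$$
So cycles of length at least $4$ contribute $O(n^{-0.11})$.

Two distinct triangles sharing an edge form either a $4$-cycle with a chord or a triangle with extra parallel edges. By (6.1), each extra edge multiplies the expected count by $O(n^{-0.13})$. So such pairs also contribute $O(n^{-0.11})$. Thus whp:

**(F1)** No $Q_x$ has a cycle of length at least $4$, and no edge of a triangle of $Q_x$ lies on another cycle of $Q_x$.

By (H), the density of $\log Y_e$ is at most $1$ on the range $X_e\le4\log n$. A union bound shows that whp:

**(F2)** For distinct edges $e,g,g'$ with $X_e\le4\log n$, both $|Y_e-Y_g|$ and $|Y_e-Y_g-Y_{g'}|$ exceed $n^{-10}Y_e$.

Also, (H) gives $f(y-h')\le n^{-12}f(y)$ for $h'<y\le4\log n$.

Call a non-tree edge $e=uv$ a *shortcut* if $Y_e<Y(\mu_{uv})$. Every edge of $U\setminus M$ is a shortcut. Whp $G(h')$ is a forest and $G(2\log n)$ is connected. Then each shortcut has $X_e\in(x+h',x+h+h']$ for exactly one grid point $x$.

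Consider any non-tree edge $e=uv$ with weight in this interval. The cycle $\mu_{uv}\cup\{e\}$ projects to a cycle of $Q_x$, which has length $1$, $2$ or $3$. The edges of $\mu_{uv}$ in $G(x)$ cost at most $n^{-11}Y_e$ in total. By (F2), $e$ is a shortcut exactly when the projection is a triangle $\{e,g,g'\}$ with
$$Y_e<Y_g+Y_{g'} .$$
Call a triangle *tight* if its heaviest edge $e$ satisfies this inequality.

Conversely, take a tight triangle whose heaviest edge $e$ has weight in this interval. Then $e$ is the heaviest edge of a cycle in $K_n$, so $e\notin M$. By (F1), any path of lighter edges between the ends of $e$ uses both $g$ and $g'$. So $e$ is a geodesic.

Thus whp $|U\setminus M|$ is the total number, over all $x$, of tight triangles in $Q_x$ whose heaviest weight lies in $(x+h',x+h+h']$.

### 6.3 The Poisson limit

Let $\xi_x$ count the tight triangles of $Q_x$ with heaviest weight in $(x+h',x+h]$. Given $\mathcal F_x$, there are $n^3\Phi_3/6$ possible triangles, and their edge weights are independent and uniform on $(x,n)$. Hence
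$$\mathbb E[\xi_x\mid\mathcal F_x]=\frac{1+o(1)}2\,\Phi_3(x)\int_{x+h'}^{x+h}J(y)\,dy,$$
where $J(y)$ is the area of $\{(a,b)\in(x,y)^2:f(a)+f(b)>f(y)\}$.

Substitute $u=\log(f(y)/f(a))$ and $v=\log(f(y)/f(b))$. Then $|da/du|=a/(s\sigma_n(a))$, and the ranges of $u$ and $v$ contain $(0,12\log n)$. Moreover,
$$\int_0^\infty\!\!\int_0^\infty\mathbf 1\{e^{-u}+e^{-v}>1\}\,du\,dv=\int_0^\infty-\log(1-e^{-u})\,du=\frac{\pi^2}6 .$$
Therefore
$$J(y)\sim\frac{\pi^2}{6}\Big(\frac{x}{s\sigma(x)}\Big)^2$$
locally uniformly in $x>0$, and $J(y)\le C(1+x)^{2A+2}/s^2$ throughout.

Use Lemma 14, together with the exponential bound following (6.3). The step function $h^{-1}\mathbb E[\xi_x\mid\mathcal F_x]\mathbf 1_{\mathcal G_x}$ converges in $L^1(\mathbb P\otimes dt)$ to
$$\frac{\pi^2}{4\gamma^2}\Big(\frac{t\theta'(t)}{\sigma(t)}\Big)^2\mathbf 1_{t>1}.\tag{6.5}$$
The same bounds show that tight triangles with heaviest weight in $(x+h,x+h+h']$ have expected total $O(h'/h)=o(1)$ on the events $\mathcal G_x$. So $|U\setminus M|=\sum_x\xi_x$ whp.

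By (6.5), in probability,
$$\sum_x\mathbb E[\xi_x\mid\mathcal F_x]\to\frac{\pi^2I}{4\gamma^2},\qquad\max_x\mathbb E[\xi_x\mid\mathcal F_x]\to0 .$$
Edge-disjoint triangles are conditionally independent, and pairs sharing an edge were bounded in Section 6.2. So $\sum_x\mathbb E[\xi_x(\xi_x-1)\mid\mathcal F_x]\to0$ in probability.

The events $\{\xi_x\ge1\}$ belong to $\mathcal F_{x+h}$. Freedman's theorem [12] states that a count of adapted events is asymptotically Poisson$(\kappa)$ if their conditional probabilities have sum tending to $\kappa$ and maximum tending to $0$, in probability. This proves the assertions about $U_n$.

### 6.4 The shortest-path tree

By Bellman's optimality criterion, $T=M$ exactly when no non-tree edge $e=uv$ satisfies
$$Y_e<|Y(\mu_{ou})-Y(\mu_{ov})|.\tag{6.6}$$
Any such edge is a shortcut.

We claim that whp every triangle counted by some $\xi_x$ has $\mathcal C(x)$ as a vertex, and that $\rho_{x+h}(o)\in\mathcal C(x)$ for each such $x$. The first assertion holds because $\Phi_3$ and $\Phi_3^\circ$ have the same limit in Lemma 14.

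For the second, (6.5) lets us restrict to $x\in[1+\delta,1/\delta]$, with an error tending to $0$ with $\delta$. For such $x$, on $\mathcal G_x\cap\mathcal G_{x+h}$, we have $\mathcal C(x)\subseteq\mathcal C(x+h)$, and the ratio of their sizes tends to $1$ uniformly. By Lemma 6, the conditional probability of failure given $\mathcal F_{x+h}$ is $o(1)$. Multiply by $\xi_x$, take expectations and sum over $x$. This proves the claim.

For such a triangle $\{e,g,g'\}$, with heaviest edge $e=uv$, the path $\mu_{uv}$ lies in $\mathcal C(x+h)$. So the tree path from $o$ first meets $\mu_{uv}$ inside $\mathcal C(x)$. Up to an error of $n^{-11}Y_e$, the right side of (6.6) is therefore

- $Y_g+Y_{g'}$, if $e$ is incident to $\mathcal C(x)$;
- $|Y_g-Y_{g'}|$, otherwise.

By (F2), inequality (6.6) holds exactly in the first case.

Given $\mathcal F_x$, each edge of a tight triangle is equally likely to be the heaviest. Two of the three edges are incident to $\mathcal C(x)$. So the argument of Section 6.3 applies with the limiting intensity multiplied by $2/3$. The number of edges satisfying (6.6) is asymptotically Poisson with mean $\pi^2I/(6\gamma^2)$, as required.

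### 6.5 The case $\gamma=0$

Call a path $a,u,v,b$ in $G(4)$ an *ear* if $a,b\in\mathcal C(2)$, and $u,v$ are isolated in $G(3)$ and have degree $2$ in $G(4)$.

Whp both $\mathcal C(2)$ and the set of isolated vertices of $G(3)$ have linear size. Given $G(3)$ and its weights, each pair of isolated vertices is then the interior of an ear with probability of order $1/n$. Disjoint pairs are asymptotically independent, and distinct overlapping pairs are incompatible. By Chebyshev's inequality, whp there are at least $cn$ ears.

Given also the unweighted graph $G(4)$, the weights on the ears are independent and uniform on $(3,4)$. With probability at least $c/s^2$, the three costs of an ear lie within a factor $3/2$ of each other and an end edge, say $au$, is the heaviest. Since $n/s^2\to\infty$, whp at least two ears have this property.

In each such ear, $uv,vb\in M$ and $au\notin M$. So the tree path from $o$ to $\mathcal C(2)$ meets the interior of at most one of them. For an ear whose interior it avoids,
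$$Y(\mu_{ou})-Y(\mu_{oa})\ge Y_{uv}+Y_{vb}-nf(2)\ge\tfrac43Y_{au}-nf(2)>Y_{au}.$$
The last step uses (1.2) and $s/\log n\to\infty$. So whp $T\ne M$, and hence $U\ne M$. This completes the proof of Theorem B. ∎
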